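\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\w}{\mathbf{w}}

\title{Morphing Schnyder drawings: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barrera-Cruz, Haxell and Lubiw proved that any two weighted Schnyder drawings of
an $n$-vertex planar triangulation are joined by $O(n^2)$ planar linear morphs,
with all intermediate drawings on a $(6n-15)\times(6n-15)$ grid. The hard step is
the flip of a separating triangle. We give a short proof that treats all
triangles alike. A drawing is the sum of two terms, contributed by the faces
inside and outside the triangle. We move the first term half way, then the second
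all the way, then the first the rest of the way. One linear function for each
corner of a face certifies planarity. The grid improves to
$(4n-10)\times(4n-10)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Cairns~\cite{Cairns} showed in 1944 that a straight-line planar drawing of a
triangulation can be deformed into any other with the same oriented outer face
without ever losing planarity. Floater and Gotsman~\cite{FG} constructed such a
morph from barycentric embeddings. For $n$ vertices, Alamdari et
al.~\cite{Alamdari} found one composed of $O(n)$ linear morphs, and Erickson and
Lin~\cite{EL} gave a simpler construction. None of these methods is known to keep
the intermediate drawings on a small grid. Biedl, Lubiw and
Spalding-Jamieson~\cite{BLS} obtain a small grid by allowing edges to bend.

With straight edges, Barrera-Cruz, Haxell and Lubiw~\cite{BHL} obtained a
$(6n-15)\times(6n-15)$ grid and $O(n^2)$ linear morphs for the class of
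\emph{weighted Schnyder drawings}. They connect the two underlying Schnyder woods
by $O(n^2)$ flips of directed triangles and turn each flip into a morph. The
number of flips is bounded using the lattice of Schnyder
woods~\cite{Brehm,Felsner,Ossona} and a decomposition into 4-connected blocks.
For a facial triangle, they compute the displacement of every vertex and apply a
lemma on unidirectional morphs. For a separating triangle the linear morph may
create crossings. They first redistribute weight until three regions around the
triangle are equally heavy. They then divide the faces inside the triangle into
three types, and exclude the collapse of each type by analysing a system of
equations. We know of no other proof of their theorem.

This paper keeps the plan of morphing one flip at a time, but uses a different
morph for a flip. Schnyder's coordinates are sums over faces. The drawings before
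and after a flip can therefore be written as $A+B$ and $A'+B'$, where $A,A'$ count
the faces inside the triangle and $B,B'$ count the others. Our morph is
\begin{equation}\label{eq:morph}
A+B\ \longrightarrow\ \tfrac12(A+A')+B\ \longrightarrow\
\tfrac12(A+A')+B'\ \longrightarrow\ A'+B'.
\end{equation}
It is planar for every directed triangle and all weights. The proof needs no
rebalancing, no displacement formulas and no separate treatment of facial flips,
and one computation covers all faces inside the triangle. The grid size can be
read off from~\eqref{eq:morph}. We also bound the number of flips by a direct
induction, so that the only facts we quote about Schnyder woods are Schnyder's
original ones.

Several ingredients are borrowed. The reduction to flips and
Lemma~\ref{lem:weights} are from~\cite{BHL}. So is the observation that a flip
shifts the coordinates inside the triangle cyclically, and the factor $1-3s+3s^2$
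of Section~\ref{sec:flip} occurs there as a determinant. The material of
Section~\ref{sec:flips} is known~\cite{Brehm,Felsner,BHL}; in particular, cutting
a directed cycle along a directed path is a standard device, see
Felsner~\cite{Felsner}. We prove what we use of all this. The new part is the
morph~\eqref{eq:morph} and its analysis.

Section~\ref{sec:woods} reviews Schnyder woods and flips. Section~\ref{sec:main}
states the theorem and reduces it to two operations: a change of weights, treated
in Section~\ref{sec:weights}, and a flip, treated in Section~\ref{sec:flip}.

\subsection{Definitions and notation}

Let $T$ be a simple planar triangulation with $n\ge4$ vertices, whose exterior
vertices are $a_1,a_2,a_3$ clockwise. It has $3n-9$ interior edges and a set $\Fc$
of $2n-5$ interior faces; ``face'' will always mean interior face. The three
vertices of a face are its \emph{corners}. Colours, labels and coordinate indices
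are read modulo~3, and $e_1,e_2,e_3$ is the standard basis of $\R^3$.

A \emph{drawing} maps the vertices to the plane $x_1+x_2+x_3=2n-5$, with $a_i$ at
$(2n-5)e_i$, and represents edges by segments. As in~\cite{BHL}, a finer grid is
obtained by scaling: a drawing lies on the \emph{$N\times N$ grid} if its
coordinates become non-negative integers when multiplied by $N/(2n-5)$. Dropping
the third coordinate then gives points of $\{0,\dots,N\}^2$. The \emph{linear
morph} $\langle\Gamma,\Gamma'\rangle$ is the family $(1-t)\Gamma+t\Gamma'$,
$0\le t\le1$. It is \emph{planar} if all its members are.

We use the standard fact that a morph starting at a planar drawing of $T$ stays
planar as long as no face has collinear corners. (The faces keep their
orientation, so by counting winding numbers they continue to tile the exterior
triangle.) Call a corner $p$ of a face \emph{exposed} in $\Gamma$ if there is a
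vector $u\in\R^3$ such that
\[
u\cdot\bigl(\Gamma(p)-\Gamma(q)\bigr)>0\quad\text{for both other corners $q$ of
the face.}
\]
Of three collinear points, one lies on the segment between the others and is not
exposed. Hence \emph{a morph starting at a planar drawing is planar if every
corner of every face is exposed at all times}.

\section{Schnyder woods and their properties}\label{sec:woods}

A \emph{Schnyder wood} directs the interior edges of $T$ and colours them
$1,2,3$, subject to two rules.
\begin{description}
\item[(D1)] An interior vertex has one outgoing edge of each colour, in the
clockwise order $1,2,3$. Its incoming edges of colour $i$ lie in the clockwise
sector from outgoing edge $i+1$ to outgoing edge $i-1$.
\item[(D2)] Every interior edge at $a_i$ points to $a_i$ and has colour $i$.
\end{description}
We quote three facts from Schnyder~\cite{Sch89,Sch90}.
\begin{description}
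\item[(S1)] From an interior vertex $v$, the outgoing edges of colour $i$ lead
along a path $P_i(v)$ to $a_i$. The three paths from $v$ meet only at $v$.
\end{description}
Let $R_i(v)$ be the set of faces enclosed by $P_{i+1}(v)$, $P_{i-1}(v)$ and the
edge $a_{i+1}a_{i-1}$. Put $R_i(a_i)=\Fc$ and $R_j(a_i)=\emptyset$ for $j\ne i$.
For every vertex $v$, the three \emph{regions} $R_i(v)$ partition $\Fc$. Give the
corner $p$ of a face $f$ the \emph{label} $i$ if $f\in R_i(p)$.
\begin{description}
\item[(S2)] If $q$ is a corner of a face in $R_i(p)$, then
$R_i(q)\subseteq R_i(p)$.
\item[(S3)] This labelling is a bijection from the Schnyder woods of $T$ to the
labellings of corners such that:
\begin{description}
\item[(L1)] each face has the labels $1,2,3$ in clockwise order;
\item[(L2)] clockwise around an interior vertex, the labels form a non-empty
interval of 1s, then one of 2s, then one of 3s; all labels at $a_i$ equal $i$.
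\end{description}
An interior edge leaves $v$ exactly when the two labels beside it at $v$ differ.
Its colour is the label on both sides of it at its head.
\end{description}

A \emph{weight distribution} $\w$ gives the faces positive weights with total
$2n-5$. We write $\w(F)$ for the weight of a set $F\subseteq\Fc$. Given a
Schnyder wood $S$, define the \emph{contribution} of $F$ by
\[
\Gamma_F(v)=\bigl(\w(R_1(v)\cap F),\ \w(R_2(v)\cap F),\ \w(R_3(v)\cap F)\bigr).
\]
Its coordinates sum to $\w(F)$ for every $v$. The \emph{weighted Schnyder
drawing} of $S$ and $\w$ is $\Gamma_{\Fc}$. It is planar, by
Schnyder~\cite{Sch89,Sch90} for unit weights and Dhandapani~\cite{Dhandapani} in
general. Schnyder's basic inequality holds for each contribution separately.

\begin{lem}\label{lem:corner}
Let $p,q$ be distinct corners of a face $f$, where $p$ has label $i$. For every
$F\subseteq\Fc$ we have $\Gamma_F(p)_i\ge\Gamma_F(q)_i$, and the inequality is
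strict if $f\in F$.
\end{lem}
\begin{proof}
Since $f\in R_i(p)$, (S2) gives $R_i(q)\subseteq R_i(p)$. By (L1),
$f\notin R_i(q)$.
\end{proof}

\subsection{Triangle flips}\label{sec:flips}

By (D2), a directed cycle $Z$ contains no exterior vertex. If $Z$ has length
$\ell$ and $r$ vertices lie inside it, then by Euler's formula $3r+\ell-3$ edges
lie inside it. (``Inside'' always means strictly inside.) The $r$ vertices are
the tails of $3r$ of these edges, so
\begin{equation}\label{eq:count}
\text{exactly $\ell-3$ edges inside $Z$ have their tail on $Z$.}
\end{equation}

Let $C$ be a directed triangle, facial or not, and let $I$ be the set of faces it
encloses. By~\eqref{eq:count}, no edge leads from $C$ to its inside. So at each
vertex of $C$, all faces of $I$ have the same label. By (L1), applied to the faces
of $I$ along the edges of $C$, these labels are $1,2,3$ clockwise. Let $c_i$ be
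the vertex with label $i$. Every edge on or inside $C$ with head $c_i$ has colour
$i$, and no path $P_j(c_i)$ enters the inside of $C$. This gives:
\begin{description}
\item[(T)] $I\subseteq R_i(c_i)$. For $v$ inside $C$, the path $P_i(v)$ stays
inside $C$ until it reaches $c_i$, and then follows $P_i(c_i)$.
\end{description}

If $C$ is directed counterclockwise, to \emph{flip} it is to add 1 to every label
in every face of $I$; see Figure~\ref{fig:flip}. Primes refer to the result.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,dot/.style={circle,fill,inner sep=1.3pt}]
\begin{scope}
\node[dot,label=above:$c_1$] (p1) at (90:1.3) {};
\node[dot,label=right:$c_2$] (p2) at (330:1.3) {};
\node[dot,label=left:$c_3$] (p3) at (210:1.3) {};
\draw[->,thick] (p2)--(p1); \draw[->,thick] (p3)--(p2); \draw[->,thick] (p1)--(p3);
\node at (90:.7) {$1$}; \node at (330:.7) {$2$}; \node at (210:.7) {$3$};
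\node at (-1.5,.8) {$S$};
\end{scope}
\begin{scope}[xshift=5.5cm]
\node[dot,label=above:$c_1$] (q1) at (90:1.3) {};
\node[dot,label=right:$c_2$] (q2) at (330:1.3) {};
\node[dot,label=left:$c_3$] (q3) at (210:1.3) {};
\draw[->,thick] (q1)--(q2); \draw[->,thick] (q2)--(q3); \draw[->,thick] (q3)--(q1);
\node at (90:.7) {$2$}; \node at (330:.7) {$3$}; \node at (210:.7) {$1$};
\node at (-1.5,.8) {$S'$};
\end{scope}
\end{tikzpicture}
\caption{A flip, with the vertices named as in $S$. Vertices inside $C$ are not
shown.}
\label{fig:flip}
\end{figure}

\begin{lem}\label{lem:flip}
Flipping a counterclockwise triangle $C$ gives a Schnyder wood in which $C$ is
reversed and all other edges keep their direction. For every vertex $v$ on or
inside $C$ and every $i$, we have $R'_{i+1}(v)\cap I=R_i(v)\cap I$.
\end{lem}
\begin{proof}
Condition (L1) is preserved. At vertices not on $C$, so are (L2) and the set of
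outgoing edges. Turning clockwise around $c_i$ we meet the incoming edge from
$c_{i+1}$, then the faces of $I$, then the outgoing edge to $c_{i-1}$. These faces
therefore form a proper final part of the interval labelled $i$, and the flip
hands them to the interval labelled $i+1$. So (L2) survives, and $c_ic_{i+1}$
replaces $c_ic_{i-1}$ as an outgoing edge. Now (S3) gives the first assertion.

For $v$ on $C$, the second assertion follows from (T) in the two woods. For $v$
inside $C$, the three paths from $v$ to $C$ are unchanged except that their
colours increase by 1, so they cut $I$ into the same three parts.
\end{proof}

Symmetrically, a clockwise triangle is flipped by subtracting 1. The two
operations are inverse to each other.

\begin{lem}\label{lem:distance}
Any Schnyder wood $S$ of $T$ can be turned into any other, $S'$, by at most
$(n-3)(2n-5)$ flips, which can be found in polynomial time.
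\end{lem}
\begin{proof}
We show by induction on $m$ that a directed cycle $Z$ enclosing $m$ faces can be
reversed by at most $m$ flips, with no net change to other directions. A triangle
takes one flip. If $Z$ is longer, then by~\eqref{eq:count} some path $P_i(x)$ with
$x$ on $Z$ begins with an edge inside $Z$. Since $a_i$ is outside $Z$, this path
meets $Z$ again, first at some $y\ne x$. Its part $Q$ from $x$ to $y$ cuts the
inside of $Z$ in two. One piece is bounded by the directed cycle formed by $Q$ and
the arc of $Z$ from $y$ to $x$. Reverse this cycle. Now $Q$ runs from $y$ to $x$,
so the boundary of the other piece is directed; reverse it too. This restores $Q$
and reverses $Z$, and by induction it takes at most $m$ flips in total.

Each vertex has the same outdegree in $S$ and $S'$. So the edges of $S$ that point
the other way in $S'$ form a digraph in which every indegree equals the outdegree.
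Split it into edge-disjoint directed cycles, of which there are at most
$(3n-9)/3$, and reverse them one after another. The procedure takes polynomial
time and produces a wood with the directions of $S'$.

This wood is $S'$, because directions determine labels. Indeed, the labels at
$a_1$ are known, one label of a face determines the other two, and two faces
sharing an edge have equal labels at its head.
\end{proof}

\section{Main result}\label{sec:main}

The main theorem of~\cite{BHL} is the case $N=6n-15$ of the following.

\begin{thm}\label{thm:main}
Let $\Gamma$ and $\Gamma'$ be weighted Schnyder drawings of $T$, given by Schnyder
woods $S$ and $S'$ and any two weight distributions. Let $N\ge4n-10$ be an
integer. In polynomial time one can find planar drawings
$\Gamma=\Gamma_0,\Gamma_1,\dots,\Gamma_{k+1}=\Gamma'$, with
$k\le3(n-3)(2n-5)+1$, such that every linear morph
$\langle\Gamma_j,\Gamma_{j+1}\rangle$ is planar and $\Gamma_1,\dots,\Gamma_k$ lie
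on the $N\times N$ grid.
\end{thm}
\begin{proof}
We use Lemma~\ref{lem:weights} and Theorem~\ref{thm:flip}, which are proved in the
next two sections. Fix a face $f_0$ at $a_1$. Let $\w$ be the weight distribution
that, after scaling by $N/(2n-5)$, gives weight $2+N-(4n-10)$ to $f_0$ and weight
2 to every other face. (For $N=4n-10$ it is uniform.)

Let $\Gamma_1$ and $\Gamma_k$ be the drawings of $S$ and $S'$ with weights $\w$.
The first and last morphs are planar by Lemma~\ref{lem:weights}. Between
$\Gamma_1$ and $\Gamma_k$, follow the flips of Lemma~\ref{lem:distance}. Realize
each by the three linear morphs~\eqref{eq:morph}, run backwards if the triangle is
clockwise. These are planar by Theorem~\ref{thm:flip}.

No directed triangle encloses $f_0$. After scaling, the contributions $A,A'$
in~\eqref{eq:morph} therefore have even coordinates, and $B,B'$ have integer
coordinates. So all four drawings in~\eqref{eq:morph} lie on the grid. Each is
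computed in polynomial time by adding up weights over regions.
\end{proof}

\section{Morphing to change the weights}\label{sec:weights}

\begin{lem}[\cite{BHL}]\label{lem:weights}
The linear morph between two weighted Schnyder drawings with the same Schnyder
wood is planar.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:corner} with $F=\Fc$, a corner with label $i$ is exposed by
$u=e_i$ in both drawings, and hence in all their convex combinations.
\end{proof}

\section{Morphing to flip a triangle}\label{sec:flip}

In this section $C$ is a directed triangle, $I$ is the set of faces it encloses,
$O=\Fc\setminus I$, and $\w$ is any weight distribution.

The picture behind~\eqref{eq:morph} is this. On and inside $C$, a flip rotates the
contribution of $I$ by $120^\circ$. The contribution of $O$ moves all vertices
inside $C$ by a common vector and pulls the three vertices of $C$ away from them.
The old pull does no harm during the first half of the rotation, and the new pull
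does none during the second half, so we exchange them at half time. To prove this
we need one inequality besides Lemma~\ref{lem:corner}. It holds for either
direction of $C$.

\begin{lem}\label{lem:outside}
Let $\{i,j,k\}=\{1,2,3\}$, where the edge $c_jc_i$ of $C$ points to $c_i$. Let
$p,q$ be distinct corners of a face in $I$, where $p$ has label $i$. Then
$\Gamma_O(p)_k\le\Gamma_O(q)_k$.
\end{lem}
\begin{proof}
Write $h(v)=\Gamma_O(v)_k$. The edge $c_jc_i$ has colour $i$, so $P_i(c_j)$ is
this edge followed by $P_i(c_i)$. Let $v$ be inside $C$. By (T), the boundaries of
$R_k(v)$ and $R_k(c_j)$ agree outside $C$, where both consist of $P_i(c_i)$,
$P_j(c_j)$ and $a_ia_j$. The two regions thus differ only in faces of $I$, and
$h(v)=h(c_j)$.

Next, $c_i$ is on the boundary of $R_k(c_j)$, and $c_j$ is a corner of a face in
$I\subseteq R_k(c_k)$. So (S2) gives $h(c_i)\le h(c_j)\le h(c_k)$. In view of
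their labels, $p\ne c_k$ and $q\ne c_i$. Hence $h(p)\le h(c_j)\le h(q)$.
\end{proof}

\begin{thm}\label{thm:flip}
Let $S'$ arise from $S$ by flipping a counterclockwise triangle $C$. Let $A,B$ be
the contributions of $I,O$ in $S$, and let $A',B'$ be their contributions in $S'$.
Then the three linear morphs in~\eqref{eq:morph} are planar.
\end{thm}
\begin{proof}
The morphs start at the planar drawing $A+B$. Every drawing that occurs in them
has the form $(1-s)A+sA'+(1-t)B+tB'$ with $s,t\in[0,1]$, where
\begin{equation}\label{eq:stairs}
t=0\ \text{ if } s<\tfrac12,\qquad t=1\ \text{ if } s>\tfrac12 .
\end{equation}
Fix such a drawing, a face $f$, and a corner $p$ of $f$. By cyclic symmetry we may
assume that $p$ has label 1 in $S$. For either other corner $q$ of $f$, put
\[
\alpha=A(p)-A(q),\qquad \beta=B(p)-B(q),
\]
and define $\alpha',\beta'$ likewise from $A',B'$. Each of these four vectors has
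coordinate sum zero. To expose $p$ we need a vector $u$, independent of $q$, with
\begin{equation}\label{eq:goal}
u\cdot\bigl((1-s)\alpha+s\alpha'\bigr)+(1-t)\,u\cdot\beta+t\,u\cdot\beta'>0 .
\end{equation}

Suppose $f\in O$. Then $p$ has label 1 in both woods, so Lemma~\ref{lem:corner}
gives $\alpha_1,\alpha'_1\ge0$ and $\beta_1,\beta'_1>0$. Thus $u=e_1$ works.

Suppose $f\in I$. Then $p$ has label 2 in $S'$. Lemma~\ref{lem:corner} gives
$\alpha_1>0$ and $\beta_1,\beta'_2\ge0$. Lemma~\ref{lem:outside}, with
$(i,j,k)=(1,2,3)$ in $S$ and $(i,j,k)=(2,1,3)$ in $S'$, gives
$\beta_3,\beta'_3\le0$. Lemma~\ref{lem:flip} gives
$\alpha'=(\alpha_3,\alpha_1,\alpha_2)$. Take $u=(1-s,\,s,\,0)$. Using the zero
coordinate sums, we get
\begin{align*}
u\cdot\bigl((1-s)\alpha+s\alpha'\bigr)
  &=\bigl((1-s)^2+s^2\bigr)\alpha_1+s(1-s)(\alpha_2+\alpha_3)
   =(1-3s+3s^2)\,\alpha_1,\\
u\cdot\beta&=(1-2s)\,\beta_1-s\,\beta_3,\\
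u\cdot\beta'&=(2s-1)\,\beta'_2-(1-s)\,\beta'_3 .
\end{align*}
The first quantity is positive, as $1-3s+3s^2\ge\frac14$. The second is
non-negative for $s\le\frac12$, and the third for $s\ge\frac12$. Together
with~\eqref{eq:stairs}, this proves~\eqref{eq:goal}.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\begin{rem}
The same inequalities recover the result of~\cite{BHL} that a single linear morph
suffices when $C$ bounds a face. Let $0<s=t<1$. The case $f\in O$ did not
use~\eqref{eq:stairs}. For the one face $f\in I$ we have $\alpha=\w(f)(e_1-e_j)$
with $j\in\{2,3\}$. So $(1-s)\alpha_3+s\alpha_2<0$, and $u=-e_3$
satisfies~\eqref{eq:goal}.
\end{rem}

\section{Conclusions and open problems}\label{sec:conclusions}

Letting the faces inside and outside a triangle switch to the new Schnyder wood at
different times removes the need to rebalance weights, and reduces the side of the
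grid from $6n-15$ to $4n-10$. The construction of~\cite{BHL} has one further
feature, not part of their main theorem: its intermediate drawings are themselves
weighted Schnyder drawings. We do not claim this for the two middle drawings
of~\eqref{eq:morph}.

The proof of Lemma~\ref{lem:distance} reverses at most $n-3$ directed cycles. If
the reversal of an arbitrary directed cycle could be realized by a constant number
of linear morphs on an $O(n)\times O(n)$ grid, the number of steps would drop to
$O(n)$. We do not know whether this is possible. Nor do we know how to pass from
Schnyder drawings to arbitrary straight-line drawings on a small grid, a problem
posed in~\cite{BHL,BLS}.

\begin{thebibliography}{99}

\bibitem{Alamdari}
S.~Alamdari, P.~Angelini, F.~Barrera-Cruz, T.~M. Chan, G.~Da~Lozzo,
G.~Di~Battista, F.~Frati, P.~Haxell, A.~Lubiw, M.~Patrignani, V.~Roselli,
S.~Singla, and B.~T. Wilkinson.
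How to morph planar graph drawings.
\emph{SIAM J. Comput.}, 46:824--852, 2017.

\bibitem{BHL}
F.~Barrera-Cruz, P.~Haxell, and A.~Lubiw.
Morphing Schnyder drawings of planar triangulations.
\emph{Discrete Comput. Geom.}, 61:161--184, 2019.
Our comparisons refer to arXiv:1411.6186.

\bibitem{BLS}
T.~Biedl, A.~Lubiw, and J.~Spalding-Jamieson.
Morphing planar graph drawings via orthogonal box drawings.
arXiv:2409.04074, 2024.

\bibitem{Brehm}
E.~Brehm.
\emph{3-orientations and Schnyder 3-tree-decompositions}.
Diploma thesis, Freie Universit\"at Berlin, 2000.

\bibitem{Cairns}
S.~S. Cairns.
Deformations of plane rectilinear complexes.
\emph{Amer. Math. Monthly}, 51:247--252, 1944.

\bibitem{Dhandapani}
R.~Dhandapani.
Greedy drawings of triangulations.
\emph{Discrete Comput. Geom.}, 43:375--392, 2010.

\bibitem{EL}
J.~Erickson and P.~Lin.
Planar and toroidal morphs made easier.
arXiv:2106.14086, 2021.

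\bibitem{Felsner}
S.~Felsner.
Lattice structures from planar graphs.
\emph{Electron. J. Combin.}, 11:R15, 2004.

\bibitem{FG}
M.~S. Floater and C.~Gotsman.
How to morph tilings injectively.
\emph{J. Comput. Appl. Math.}, 101:117--129, 1999.

\bibitem{Ossona}
P.~Ossona de Mendez.
\emph{Orientations bipolaires}.
PhD thesis, EHESS, Paris, 1994.

\bibitem{Sch89}
W.~Schnyder.
Planar graphs and poset dimension.
\emph{Order}, 5:323--343, 1989.

\bibitem{Sch90}
W.~Schnyder.
Embedding planar graphs on the grid.
In \emph{Proc. 1st ACM-SIAM Symposium on Discrete Algorithms}, pages 138--148,
1990.

\end{thebibliography}

\end{document}
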